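\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of linearized stability for a free boundary problem
modeling two-phase tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a free boundary model, in dimension $n\ge2$, of a tumor made of
proliferating and quiescent cells. Cui proved that for large surface tension its
radial stationary solution is linearly asymptotically stable up to translations.
We give a short, self-contained proof of this theorem. One $L^1$ inequality
treats the nonlocal transport operators of all spherical harmonic modes at once,
and an explicit supersolution settles the radial mode. One of the original
hypotheses is not needed.
\end{abstract}

\section{Introduction}

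Free boundary models of tumor growth go back to Greenspan \cite{Green}. When the
tumor contains a single type of cell, their stability can usually be studied by
parabolic methods, cf.\ \cite{CuiEsc,FriHu}. With several types of cells, a
transport equation for the composition of the tissue is coupled to the motion
of the boundary, and these methods no longer suffice; see the survey
\cite{Fried}.

We study the following version, with Darcy's law and surface tension, of the
two-phase model of Pettet et al.\ \cite{PPM}:
\begin{equation}\label{model}
\begin{aligned}
&\Delta c=F(c),\qquad p_t+\vec v\cdot\nabla p=f(c,p) &&\text{in }\Omega(t),\\
&\nabla\cdot\vec v=g(c,p),\qquad \vec v=-\nabla\varpi &&\text{in }\Omega(t),\\
&c=1,\qquad \varpi=\gamma\kappa,\qquad V_n=\vec v\cdot\vec n
&&\text{on }\partial\Omega(t).
\end{aligned}
\end{equation}
The tumor occupies $\Omega(t)\subset\mathbb R^n$, $n\ge2$. The unknowns are the
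nutrient concentration $c$, the fraction $p$ of proliferating cells, the
velocity $\vec v$ and the pressure $\varpi$; the quiescent fraction is $q=1-p$.
The boundary has outer normal $\vec n$, normal velocity $V_n$ and mean curvature
$\kappa$, and $\gamma>0$ is the surface tension. The function $F$ is smooth,
with $F(0)=0$ and $F'>0$ on $[0,1]$, and
\begin{gather*}
f=K_Pq-K_Qp+K_Mpq,\qquad g=K_Bp-K_Dq=K_Mp-K_D,\qquad K_M=K_B+K_D,\\
K_B=k_Bc,\qquad K_D=k_D(1-c),\qquad K_P=k_Pc,\qquad K_Q=k_Q(1-c).
\end{gather*}

Local well-posedness is due to Chen and Friedman \cite{ChenFri}. For $n=3$,
existence and uniqueness of a radial stationary solution were established in
\cite{CuiFri,CCF}. Its stability under radial perturbations was proved in
\cite{CCF} for the linearized problem and in \cite{Cui08} for the nonlinear one.
Cui \cite{Cui13} then treated non-radial perturbations of the linearized problem
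in every dimension, and Cui and Zheng \cite{CuiZheng} studied the values of
$\gamma$ for which it has extra stationary solutions. Our aim is a simple proof
of the main result of \cite{Cui13}.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{hyp}
k_B>k_D\ge 2k_Q>0,\qquad k_Bk_Q\le k_Dk_P .
\end{equation}
There is $\gamma^*>0$ such that, for every $\gamma>\gamma^*$, the radial
stationary solution of \eqref{model} is linearly asymptotically stable modulo
translations.
\end{theorem}

The precise statement is Theorem~\ref{precise}, which contains all the estimates
of \cite[Theorem 8.1]{Cui13}. The further hypothesis $k_B>k_P$ made there is not
used. We do not address the conjecture of \cite{Cui13} that $k_B>k_D$ alone
suffices.

The proof in \cite{Cui13} separates large and small harmonic degrees $k$. For
small $k$ it conjugates the nonlocal transport operator by a singular weight,
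splits it into the generator of a positive semigroup and a rank-one term, solves
singular resolvent equations, and applies a lemma of \cite{CCF} on Volterra
equations with monotone kernels. For $k=0$ it also relies on the radial theory
of \cite{CCF,Cui08}, including the construction of an eigenfunction. Two
observations replace all of this.

First, in $L^1(r^{n-1}dr)$ the nonlocal term is controlled by the total
variation of the stationary profile of $p$, whatever the degree $k$. Under
\eqref{hyp} the local damping absorbs it outright (Lemma~\ref{semigroup}).
Second, dilating the stationary solution gives an explicit supersolution for
the radial mode (Lemma~\ref{coeff}). After that, one scalar inequality gives
decay for every $k\ne1$.

Several ingredients are borrowed. The harmonic expansion and the change of
unknown \eqref{shift} for $k\ge1$ come from \cite{Cui13}. The singular change of
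unknown for $k=0$ and the positivity it produces go back to \cite{CCF}, in the
form recalled in \cite[Lemmas 3.3 and 7.3]{Cui13}. Passing from a weak norm to
the supremum norm by localizing near $r=0$, and then interpolating, follows
\cite{Cui08,Cui13}. Supersolutions are a standard test of stability for positive
systems. Every estimate we need is proved below.

In Section 2 we reduce the linearized problem to one system for each mode.
Section 3 contains two lemmas on the coefficients. Sections 4 and 5 give the
decay of each mode, and in Section 6 we sum over the modes.

\section{Linearization and reduction}

Rescaling $x$ by the stationary radius $R_s$ replaces $F$ by $R_s^2F$ and
$\gamma$ by $\gamma/R_s^3$, so we may assume $R_s=1$. From now on $c,p,v$ denote
the stationary solution, as functions of $r=|x|$:
\begin{equation}\label{stat}
\Delta c=F(c),\quad vp'=f,\quad v'+\frac{n-1}{r}v=g,\quad
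c(1)=1,\quad v(0)=v(1)=0 .
\end{equation}
Here $c$ is smooth on the closed unit ball, $p\in C[0,1]\cap C^1(0,1]$,
$v\in C^1[0,1]$, $0<c\le1$ and $0\le p\le1$. This is the solution obtained in
\cite{CuiFri} for $n=3$ (cf.\ \cite[Lemma 3.1]{Cui08}). As in \cite{Cui13}, it
is taken as given in dimension $n$; we use nothing about it beyond the
properties just listed.

The functions $f,g$, their partial derivatives and the rates $K$ are evaluated
at $(c(r),p(r))$, and $g'=g_cc'+g_pp'$. At $r=1$ we have
$0=f=q(k_P+k_Bp)$, so $p(1)=1$ and $v'(1)=g(1)=k_B$. We write
$d\mu=r^{n-1}dr$, and $\|\cdot\|_\alpha$ is the norm of
$L^\alpha=L^\alpha((0,1),\mu)$. Constants $C$ depend only on $n$, $F$, the four
rate constants and the stationary solution. In particular they do not depend on
$k$ or $\gamma$.

Let $\sigma,\varphi,\psi$ be the perturbations of $c,p,\varpi$, and let
$\eta(\omega,t)$, $\omega\in\mathbb S^{n-1}$, be that of the radius. The
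linearized problem \cite[(2.11)--(2.17)]{Cui13} is
\begin{equation}\label{lin}
\begin{aligned}
\Delta\sigma&=F'(c)\sigma, &\sigma|_{r=1}&=-c'(1)\eta,\\
-\Delta\psi&=g_p\varphi+g_c\sigma,
&\psi|_{r=1}&=-\gamma\Big(\eta+\frac{\Delta_\omega\eta}{n-1}\Big),\\
\varphi_t+v\varphi_r&=f_p\varphi+f_c\sigma+p'\psi_r,\qquad
&\eta_t&=-\psi_r|_{r=1}+k_B\eta .
\end{aligned}
\end{equation}
Fix a spherical harmonic of degree $k$, and keep the same letters for the
coefficients of the unknowns along it. Then $\Delta$ becomes
$\Delta_k=\partial_r^2+\frac{n-1}{r}\partial_r-\frac{k(k+n-2)}{r^2}$, and
\[
\sigma=-c'(1)U_k\,\eta,\qquad \psi(1)=\gamma\,\frac{(k-1)(k+n-1)}{n-1}\,\eta .
\]
Here $U_k$ is the solution of $\Delta_kU_k=F'(c)U_k$, $U_k(1)=1$, that is
regular at the origin. The maximum principle gives $0\le U_k\le1$.

The regular solutions of $-\Delta_k\psi=S$ satisfy
$\psi_r=-r^{1-n}\int_0^rS\,d\mu$ if $k=0$. If $k\ge1$ they are
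\[
\psi=\text{const}\cdot r^k+\frac1{n+2k-2}\Big(r^{2-n-k}\!\int_0^r\rho^kS\,d\mu
+r^k\!\int_r^1\rho^{2-n-k}S\,d\mu\Big).
\]
In both cases it follows that
\begin{equation}\label{green}
\psi_r=\xi_k\,\psi_r(1)+N_kS,\qquad \psi_r(1)=k\psi(1)-\int_0^1r^kS\,d\mu ,
\end{equation}
where $\xi_0=r^{1-n}$ and $N_0S=r^{1-n}\int_r^1S\,d\mu$, while for $k\ge1$ we
put $\xi_k=r^{k-1}$, $\theta=k/(n+2k-2)\in(0,1)$ and
$N_kS(r)=\int_0^1G_k(r,\rho)S(\rho)\,d\mu(\rho)$ with
\[
G_k(r,\rho)=
\begin{cases}
\theta\,r^{k-1}\rho^{2-n-k}+(1-\theta)\,r^{k-1}\rho^k, & r<\rho,\\
-(1-\theta)\,\rho^k\,(r^{1-n-k}-r^{k-1}), & \rho<r.
\end{cases}
\]
By inspection $|G_k(r,\rho)|\le\max\{r,\rho\}^{1-n}$. Hence
\begin{equation}\label{kernel}
|N_kS(r)|\le r^{1-n}\|S\|_1\quad(k\ge0),\qquad
\|N_kS\|_\infty\le\int_0^1|S|\,dr\quad(k\ge1).
\end{equation}

Define
\begin{align*}
Ty&=-vy'+f_py, & A_ky&=Ty+p'N_k(g_py),\\
J_ky&=\int_0^1r^kg_py\,d\mu, & B_ky&=f_cy+p'N_k(g_cy).
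\end{align*}
Since $\psi_r(1)=k_B\eta-\eta'$, the first formula in \eqref{green} turns the
equation for $\varphi$ into
$\varphi_t=A_k\varphi+B_k\sigma+\xi_kp'(k_B\eta-\eta')$. We therefore set
\begin{equation}\label{shift}
u=\varphi+\xi_kp'\eta .
\end{equation}
Using also the second formula in \eqref{green}, we arrive at
\begin{equation}\label{mode}
u_t=A_ku+h_k\eta,\qquad \eta'=J_ku-a_k\eta,
\end{equation}
where
\begin{align}
h_k&=k_B\xi_kp'-A_k(\xi_kp')-c'(1)B_kU_k,\label{hk}\\
a_k&=\gamma\,\frac{k(k-1)(k+n-1)}{n-1}-k_B
+\int_0^1r^k\big(g_p\xi_kp'+c'(1)g_cU_k\big)\,d\mu .\label{ak}
\end{align}
The surface tension enters only through $a_k$ with $k\ge2$.

\section{Preliminary lemmas}

Since $k_B>k_D$, for all $0\le c,p\le1$ we have
\[
f_c=k_Pq+k_Qp+(k_B-k_D)pq>0,\quad g_c=k_Bp+k_Dq>0,\quad g_p=K_M\in[k_D,k_B].
\]
The formula $c'(r)/r=\int_0^1s^{n-1}F(c(rs))\,ds$ shows that $c'/r$ is positive,
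and hence also that it is increasing. Put $q_0=1-p(0)$.

\begin{lemma}\label{profile}
We have $v<0$ and $0\le p'\le Cr$ on $(0,1)$, and there is $\nu>0$ such that
\begin{equation}\label{damp}
f_p\le-\nu,\qquad f_p+g+q_0g_p\le-\nu\qquad\text{on }[0,1].
\end{equation}
\end{lemma}

\begin{proof}
The signs of $v$ and $p'$ are known from \cite{CuiFri} for $n=3$; here is an
argument for all $n$. The function $f=vp'$ vanishes at $r=1$. It also vanishes
at $r=0$, since otherwise $|p'|\ge\text{const}/r$ near $0$ and $p$ would be
unbounded. Suppose $(r_1,r_2)$ is a maximal interval on which $p'<0$. Then $f$
vanishes at both of its ends. The concave function $f(c(r_2),\cdot)$ is positive
at $0$, and at $p(r_1)$ because $f_c>0$. So it is positive at $p(r_2)$, a
contradiction. Thus $p'\ge0$ and $g$ is strictly increasing. As
$\int_0^1g\,d\mu=v(1)=0$, we get $r^{n-1}v=\int_0^rg\,d\mu<0$ on $(0,1)$. In
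particular $p$ is smooth on $(0,1)$.

Now $f=vp'\le0$, which forces $p>0$ and $K_Mq\le K_Q$. Because $c>0$,
\eqref{hyp} gives
\[
q\le\frac{K_Q}{K_M}<\frac{k_Q}{k_D}\le\min\Big\{\frac12,\frac{k_P}{k_B}\Big\},
\qquad f_p=K_M(q-p)-K_P-K_Q\le-K_P-K_Mp .
\]
Therefore $f_p\le-k_D/2$ and
\[
f_p+g+q_0g_p\le-K_P-K_D+q_0K_M=-(k_P-q_0k_B)\,c-(1-q_0)k_D\,(1-c).
\]
This proves \eqref{damp} with $\nu=\min\{k_P-q_0k_B,\,k_D/2\}$.

Finally, differentiating $vp'=f$ shows that $y=p'/r$ satisfies
\[
vy'=(f_p-v'-v/r)\,y+f_cc'/r .
\]
As $r\to0$ the coefficient of $y$ tends to $f_p(0)-\frac2ng(0)$. This is at most
$-K_M(p-q)|_{r=0}<0$, since $g\ge-K_Mq$ and $n\ge2$. So
$vy'\le-\varepsilon y+C$ on some interval $(0,r_0]$, with $\varepsilon>0$. There
$y'>0$ wherever $y>C/\varepsilon$, and hence
$y\le\max\{y(r_0),C/\varepsilon\}$. On $[r_0,1]$ the function $y$ is continuous.
\end{proof}

\begin{lemma}\label{coeff}
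The coefficients of \eqref{mode} have the following properties.

$(1)$ $H:=\sup_{k\ge1}\|h_k\|_\infty<\infty$, and $a_k\ge2\gamma-k_B$ for
$k\ge2$.

$(2)$ $h_1=0$ and $a_1=0$.

$(3)$ Let $w=(r^{1-n}-r)p'\ge0$. Then $w$, $A_0w$ and $h_0$ belong to $L^1$, and
\[
0\le h_0\le-A_0w,\qquad J_0w<a_0 .
\]
\end{lemma}

\begin{proof}
The derivative of $vp'=f$ gives $T(\xi p')=-\xi f_cc'+(v'\xi-v\xi')p'$ for any
power $\xi$ of $r$. For the powers used below, it follows that
\begin{equation}\label{ident}
A_k(\xi p')+B_k(\xi c')=p'\big[v'\xi-v\xi'+N_k(\xi g')\big].
\end{equation}
In particular,
\begin{equation}\label{hk2}
h_k=B_k\big(\xi_kc'-c'(1)U_k\big)
+p'\big[k_B\xi_k-v'\xi_k+v\xi_k'-N_k(\xi_kg')\big].
\end{equation}
Integration by parts also gives
\begin{equation}\label{parts}
\int_r^1\rho\,g'\,d\mu=k_B-r^ng+nr^{n-1}v,\qquad \int_0^1rg'\,d\mu=k_B .
\end{equation}

(1) For $k\ge1$ we have $|v\xi_k'|\le C(k-1)r^{k-1}(1-r)\le C$. The other terms
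of \eqref{hk2} are bounded uniformly in $k$ by \eqref{kernel} and
Lemma~\ref{profile}. The bound on $a_k$ holds because the integrand in
\eqref{ak} is nonnegative.

(2) Differentiating \eqref{stat} gives $\Delta_1c'=F'(c)c'$ and $\Delta_1v=g'$.
The first equation means that $c'=c'(1)U_1$. The second, through \eqref{green}
with $\psi=-v$, means that $N_1g'=k_B-v'$. Hence $h_1=0$ by \eqref{hk2}, and
$a_1=0$ by \eqref{ak} and \eqref{parts}.

(3) For $k=0$, the bracket in \eqref{ident} equals $k_B\xi_0$ both for
$\xi=\xi_0$ and for $\xi=r$. Indeed, in the first case it is
$\xi_0g+\xi_0(k_B-g)$. In the second it is
$rg-nv+\xi_0\int_r^1\rho g'\,d\mu$, and \eqref{parts} applies. With
$V=c'(1)U_0$, we deduce from \eqref{ident}, \eqref{hk2}, \eqref{ak} and
\eqref{parts} that
\begin{gather*}
h_0=B_0(\xi_0c'-V),\qquad -A_0w-h_0=B_0(V-rc'),\\
a_0-J_0w=\int_0^1g_c\,(V-rc')\,d\mu .
\end{gather*}
The operator $B_0$ is positive and bounded on $L^1$. It thus suffices to show
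\[
rc'<V\le c'/r\le\xi_0c'\qquad\text{for }0<r<1 .
\]
The last inequality holds because $n\ge2$. The functions $rc'$, $V$ and $c'/r$
are smooth on the closed unit ball and agree on its boundary. With
$L=\Delta-F'(c)$ they satisfy
\[
L(rc')=2F(c)>0,\qquad LV=0,\qquad L(c'/r)=-\frac2r\,(c'/r)'\le0 .
\]
The maximum principle gives the other two inequalities.
\end{proof}

\section{Decay estimate for the equation $y_t=A_ky$}

Let $X_t$ be the flow of $v$ on $[0,1]$; it fixes both endpoints. The operator
$T$ generates the positive $C_0$-semigroup
\[
e^{tT}y(r)=\exp\Big(\int_0^tf_p(X_{-s}r)\,ds\Big)\,y(X_{-t}r)
\]
on $L^1$, and $\|e^{tT}y\|_\infty\le e^{-\nu t}\|y\|_\infty$ by \eqref{damp}.
Solutions of $y_t=Ty+Q$ are understood in the mild sense, that is, through
Duhamel's formula. Equivalently, the equation holds along almost every
trajectory of $X_t$.

For fixed $k$ and $\gamma$, the system for $(\varphi,\eta)$ is a bounded
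perturbation of $(\varphi_t,\eta')=(T\varphi,0)$, both in
$L^1\times\mathbb R$ and in $L^\infty\times\mathbb R$. Picard iteration gives a
unique global solution for data in $L^1\times\mathbb R$, and this solution is
locally bounded in $L^\infty\times\mathbb R$ if the data are bounded. The
substitution \eqref{shift} is legitimate for such solutions, since $\xi_kp'$ is
smooth on $(0,1)$ and both $\xi_kp'$ and $T(\xi_kp')$ lie in $L^1$. Likewise
$A_k-T$ is bounded on $L^1$, so $A_k$ generates a $C_0$-semigroup there.

\begin{lemma}\label{semigroup}
For all $k\ge0$ and $t\ge0$ we have $\|e^{tA_k}y\|_1\le e^{-\nu t}\|y\|_1$.
Moreover, $e^{tA_0}$ is positive.
\end{lemma}

\begin{proof}
Let $y_t=Ty+Q$ with $Q=p'N_k(g_py)$. By \eqref{kernel} and $p'\ge0$,
\[
\|Q\|_1\le\int_0^1p'\,dr\cdot\|g_py\|_1=q_0\int_0^1g_p|y|\,d\mu .
\]
Along trajectories we have $\frac{d}{dt}|y|\le f_p|y|+|Q|$. The Jacobian of
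$X_t$ with respect to $\mu$ has logarithmic time derivative
$v'+\frac{n-1}rv=g$. Integrating over all trajectories and using \eqref{damp},
we obtain for almost every $t$
\[
\frac{d}{dt}\|y\|_1\le\int_0^1(f_p+g+q_0g_p)\,|y|\,d\mu\le-\nu\|y\|_1 .
\]
For $k=0$ the operator $y\mapsto Q$ is positive, so Picard iteration preserves
positivity.
\end{proof}

\section{Decay estimates for a single mode}

Put $\gamma^*=(k_B+\nu)/2+k_BH/\nu$. For a solution of \eqref{mode} define
\[
\eta_\infty=0\quad(k\ne1),\qquad
\eta_\infty=\eta(0)+\int_0^\infty J_1e^{tA_1}u(0)\,dt\quad(k=1).
\]
The integral converges by Lemma~\ref{semigroup}, since $|J_ky|\le k_B\|y\|_1$.

\begin{lemma}\label{decay}
There are $\lambda>0$ and $C$ such that for all $\gamma>\gamma^*$, $k\ge0$,
$1\le\alpha\le\infty$ and $t\ge0$,
\begin{equation}\label{est}
\|\varphi(t)+\eta_\infty p'\|_\alpha+|\eta(t)-\eta_\infty|
\le Ce^{-\lambda t}\big(\|\varphi(0)\|_\alpha+|\eta(0)|\big).
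\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\lambda$.} Let $M_k(t)=J_ke^{tA_k}h_k$, so that
$|M_k(t)|\le k_B\|h_k\|_1e^{-\nu t}$. We claim that for some
$\lambda\in(0,\nu/2]$,
\begin{equation}\label{gain}
2\lambda+\int_0^\infty e^{\lambda t}|M_k(t)|\,dt\le a_k
\qquad\text{for all }k\ne1 .
\end{equation}
For $k\ge2$ any such $\lambda$ will do, because the left side is at most
$\nu+2k_BH/\nu=2\gamma^*-k_B\le a_k$. For $k=0$, positivity and
Lemma~\ref{coeff}(3) give $M_0\ge0$ and
\[
\int_0^te^{sA_0}h_0\,ds\le-\int_0^te^{sA_0}A_0w\,ds=w-e^{tA_0}w\le w .
\]
Thus $\int_0^\infty M_0\,dt\le J_0w<a_0$. By dominated convergence,
\eqref{gain} holds for $k=0$ once $\lambda$ is small.

\emph{Step 2: $\alpha=1$.} Duhamel's formula reads
\begin{equation}\label{duh}
u(t)=e^{tA_k}u(0)+\int_0^t\eta(s)\,e^{(t-s)A_k}h_k\,ds .
\end{equation}
Let $k\ne1$ and insert \eqref{duh} in the equation for $\eta$. Then
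$z(t)=e^{\lambda t}|\eta(t)|$ satisfies, almost everywhere,
\[
z'+(a_k-\lambda)z\le k_Be^{-\nu t/2}\|u(0)\|_1
+\int_0^te^{\lambda(t-s)}|M_k(t-s)|\,z(s)\,ds .
\]
Integrating in time and using \eqref{gain}, we find
\[
z(t)+\lambda\int_0^tz\,ds\le|\eta(0)|+\frac{2k_B}{\nu}\|u(0)\|_1 .
\]
By \eqref{duh} we also have
$e^{\lambda t}\|u(t)\|_1\le\|u(0)\|_1+\|h_k\|_1\int_0^tz\,ds$.

For $k=1$, Lemma~\ref{coeff}(2) gives $u(t)=e^{tA_1}u(0)$ and
$\eta(t)-\eta_\infty=-\int_t^\infty J_1u\,ds$. Since $\|\xi_kp'\|_1\le1$, in
all cases we have
\begin{equation}\label{L1}
\|u(t)\|_1+|\eta(t)-\eta_\infty|
\le Ce^{-\lambda t}\big(\|\varphi(0)\|_1+|\eta(0)|\big).
\end{equation}
This gives \eqref{est} for $\alpha=1$, because for every $k$
\begin{equation}\label{back}
\varphi+\eta_\infty p'=u-\xi_kp'\,(\eta-\eta_\infty).
\end{equation}

\emph{Step 3: $\alpha=\infty$.} Let $y=u$ if $k\ge1$ and $y=\varphi$ if $k=0$.
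Then $y_t=Ty+Q$, where
\[
Q=\begin{cases}
p'N_k(g_py)+h_k\eta, & k\ge1,\\
f_c\sigma-p'r^{1-n}\int_0^r(g_py+g_c\sigma)\,d\mu, & k=0.
\end{cases}
\]
By \eqref{kernel} and Lemma~\ref{coeff}(1),(2), or directly if $k=0$,
\[
\|Q\|_\infty\le C\int_0^1|y|\,dr+C|\eta-\eta_\infty| .
\]
For $0<\delta<1$ we have
$\int_0^1|y|\,dr\le\delta\|y\|_\infty+\delta^{1-n}\|y\|_1$. Writing
$E=\|\varphi(0)\|_\infty+|\eta(0)|$, we conclude from Step 2 that
\[
\|Q(t)\|_\infty\le C\delta\|y(t)\|_\infty+C\delta^{1-n}e^{-\lambda t}E .
\]
Apply Duhamel's formula for $e^{tT}$, whose norm on $L^\infty$ is at most
$e^{-\nu t}$. The finite quantity
$Z(t)=\sup_{s\le t}e^{\lambda s}\|y(s)\|_\infty$ then satisfies
\[
Z(t)\le\|y(0)\|_\infty+\frac{2C}{\nu}\big(\delta Z(t)+\delta^{1-n}E\big).
\]
Fixing $\delta$ small, independently of $k$ and $\gamma$, we get $Z(t)\le CE$.
Together with \eqref{L1}, and with \eqref{back} when $k\ge1$, this is
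\eqref{est} for $\alpha=\infty$.

\emph{Step 4: $1<\alpha<\infty$.} Regard a pair $(\varphi,\eta)$ as a function
on the measure space $((0,1),\mu)$ with one atom of mass $1$ added. The map
\[
(\varphi(0),\eta(0))\mapsto(\varphi(t)+\eta_\infty p',\ \eta(t)-\eta_\infty)
\]
is linear, and its norms on $L^1$ and $L^\infty$ of this space are at most
$Ce^{-\lambda t}$. The Riesz--Thorin theorem completes the proof.
\end{proof}

\section{Decay estimates for the linearized system}

Let $\{Y_{kl}\}$ be an orthonormal basis of $L^2(\mathbb S^{n-1})$ in which
$Y_{kl}$ is a spherical harmonic of degree $k$ (cf.\ \cite{SW}). We identify
$\varphi=\sum\varphi_{kl}(r)Y_{kl}$ and $\eta=\sum\eta_{kl}Y_{kl}$ with their
families of coefficients. For $1\le\alpha,\beta\le\infty$, the spaces
$X_{\alpha\beta}$ and $Y_\beta$ of \cite{Cui13} have the norms
\[
\|\varphi\|_{X_{\alpha\beta}}
=\big\|\big(\|\varphi_{kl}\|_\alpha\big)_{k,l}\big\|_{\ell^\beta},\qquad
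\|\eta\|_{Y_\beta}=\big\|(\eta_{kl})_{k,l}\big\|_{\ell^\beta}.
\]
The system \eqref{lin} is solved coefficient by coefficient, as in Section 4.
Here is the precise form of Theorem~\ref{main}.

\begin{theorem}\label{precise}
Assume \eqref{hyp}. There are positive constants $\gamma^*$, $\lambda$ and $C$
with the following property. Let $\gamma>\gamma^*$ and
$1\le\alpha,\beta\le\infty$, and let $(\varphi,\eta)$ be the solution of
\eqref{lin} with initial data in $X_{\alpha\beta}\times Y_\beta$. Then for all
$t\ge0$,
\[
\|\varphi(t)-\varphi_\infty\|_{X_{\alpha\beta}}
+\|\eta(t)-\eta_\infty\|_{Y_\beta}
\le Ce^{-\lambda t}
\big(\|\varphi(0)\|_{X_{\alpha\beta}}+\|\eta(0)\|_{Y_\beta}\big),
\]
where
\[
\eta_\infty=\sum_{l=1}^nb_lY_{1l}(\omega),\qquad
\varphi_\infty=-p'(r)\sum_{l=1}^nb_lY_{1l}(\omega),
\]
and the real numbers $b_1,\dots,b_n$ are uniquely determined by the initial
data.
\end{theorem}

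\begin{proof}
Let $b_l$ be the limit of $\eta_{1l}(t)$ given by Lemma~\ref{decay}. Apply
\eqref{est} to each pair $(\varphi_{kl},\eta_{kl})$ and take the $\ell^\beta$
norm over $(k,l)$.
\end{proof}

For $\alpha=\infty$, the estimate is stated in \cite{Cui13} on the closure
$\dot X_{\infty\beta}$ of the continuous functions in $X_{\infty\beta}$. This
subspace carries the same norm, so that case is included. It also contains
$\varphi(t)$ and $\varphi_\infty$ whenever it contains $\varphi(0)$. Indeed, it
is the closure of the finite sums whose coefficients are continuous on $[0,1]$
and vanish at $r=0$ for $k\ge1$. Picard iteration preserves these two
properties, because $X_t0=0$, $0\le p'\le Cr$, and $U_k(0)=0$ for $k\ge1$.

The pair $(\varphi_\infty,\eta_\infty)$ is an infinitesimal translation of the
stationary solution, so Theorem~\ref{main} is proved.

\end{document}
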